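\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,esint,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\la}{_{\mathrm{a}}}
\newcommand{\ls}{_{\mathrm{s}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
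\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[Approximate derivatives and non-elliptic systems]{Approximate derivatives of solutions\\ of non-elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homogeneous systems $\cA u=f$ with constant coefficients for which every approximate Taylor polynomial of a weak solution satisfies the equation, at the $L^p$ Lebesgue points of $f$ with $p>1$. The answer is a divisibility condition on the symbol, and no assumption is made on its rank. The same condition characterizes the systems for which the absolutely continuous and singular parts of an $\cA$-free measure are $\cA$-free, and those whose $L^1$-bounded sets of solutions are stable under almost-everywhere convergence. For a scalar equation the result extends to measure data. For systems it can fail at $p=1$. The main tool is a truncation principle for sums of functions that are polynomial along finitely many subspaces.
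\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be an open set in $\R^n$ and let
\[
\cA=A(\partial)=\sum_{|\alpha|=m}A_\alpha\partial^\alpha
\]
be an operator of order $m\ge1$ with constant matrix coefficients, acting on functions with values in $\CC^N$. A polynomial $T$ of degree at most $m$ is an \emph{approximate Taylor polynomial} of $u$ at $x_0$ if $(u-T)/|x-x_0|^m$ has approximate limit zero at $x_0$. We consider the following question. Given a distributional solution $u\in L^1\loc(\Omega)$ of $\cA u=f$, and such a polynomial at a Lebesgue point $x_0$ of $f$, is it true that
\begin{equation}\label{eqQuestion}
\cA T=f(x_0)\ ?
\end{equation}
A positive answer implies that $\cA u=0$ almost everywhere on each level set of $u$, as is the case for the gradient of a Sobolev function.

For elliptic operators, \eqref{eqQuestion} is part of the differentiability theory that goes back to Calder\'on and Zygmund~\cite{CZ}, and was developed for potentials of measures by Haj\l asz~\cite{Hajlasz} and by Alberti, Bianchini and Crippa~\cite{ABC}. When $\Delta u$ is a measure, Ambrosio, Ponce and Rodiac~\cite{APR} identify its absolutely continuous part with the trace of the approximate Hessian and deduce the level-set property; see also Marano and Mosconi~\cite{MM}. The identification for all elliptic systems is due to Gmeineder and Rai\c{t}\u{a}~\cite{GR} and Rai\c{t}\u{a}~\cite{Raita}. These results rest on the differentiability almost everywhere of every solution. Without ellipticity such a property is unavailable, since there are solutions of the form $g(\xi\cdot x)$ with an arbitrarily rough profile $g$; see~\cite{Raita}.

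The answer can also be negative. By Alberti's theorem~\cite{Alberti}, every measurable vector field on a bounded open set agrees with a curl-free one outside a set of small measure. De Masi and Gasparetto~\cite{DMG} decide which single first-order equations are flexible in this sense, and give a sufficient condition for first-order systems. To our knowledge, no description was known of the systems for which \eqref{eqQuestion} holds. We show that they are the following ones.

\begin{definition}\label{defFlat}
The operator $\cA$ is \emph{flat} if, for every $\xi\in\R^n\setminus\{0\}$, there exist a scalar polynomial $q$ and a matrix of polynomials $G$ such that
\begin{equation}\label{eqFlat}
q(\xi)\ne0\quad\text{and}\quad q(\zeta)\,\partial_\xi A(\zeta)=G(\zeta)A(\zeta)\quad\text{for every }\zeta\in\CC^n.
\end{equation}
Here $\partial_\xi A$ is the derivative of the symbol in the direction $\xi$.
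\end{definition}

We write $\mu=\mu\la+\mu\ls$ for the decomposition of a measure into its absolutely continuous and singular parts with respect to the Lebesgue measure.

\begin{theorem}\label{thMain}
Let $1<p<\infty$. The following properties are equivalent, the last three being required in every open set $\Omega\subset\R^n$.
\begin{enumerate}[\rm(a)]
\item $\cA$ is flat.
\item If $u\in L^1\loc(\Omega)$ and $\cA u\in L^p\loc(\Omega)$, if $T$ is an approximate Taylor polynomial of $u$ at $x_0\in\Omega$, and if $\ell$ is a constant vector such that
\begin{equation}\label{eqLebesgue}
\lim_{r\to0}\fint_{B_r(x_0)}|\cA u-\ell|^p=0,
\end{equation}
then $\cA T=\ell$.
\item If $\mu$ is a locally finite measure in $\Omega$ and $\cA\mu=0$, then $\cA\mu\la=\cA\mu\ls=0$.
\item If $(u_k)$ is bounded in $L^1\loc(\Omega)$, $\cA u_k=0$ and $u_k\to u$ almost everywhere, then $\cA u=0$.
\end{enumerate}
\end{theorem}

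Property (c) complements the theorem of De Philippis and Rindler~\cite{DPR}, which constrains the polar vector of $\mu\ls$ for an arbitrary operator. Property (d) is a local form of the statement that the kernel of $\cA$ is a \emph{nicely placed} subspace of $L^1$, meaning that its unit ball is closed in measure. Godefroy and Lerner~\cite{GL} prove the latter for spaces such as those of harmonic or holomorphic functions, and show that (c) and (d) fail for the divergence.

Applying (b) at density points, as is done in~\cite{APR} for the Laplacian, one obtains

\begin{corollary}\label{corLevel}
Let $\cA$ be flat. If $u\in L^1\loc(\Omega)$ and $\cA u\in L^p\loc(\Omega)$ for some $p>1$, then for every $\phi\in C^m(\Omega)$,
\[
\cA u=\cA\phi\quad\text{almost everywhere on }\{u=\phi\}.
\]
\end{corollary}

To describe flat operators more concretely, let $L\subset\R^n$ be a linear subspace. A polynomial $P$ is \emph{tangent to $L$} if $P(\partial)$ only involves derivatives in directions of $L$. A homogeneous scalar polynomial is \emph{elliptic along $L$} if it is tangent to $L$ and has no zero in $L\setminus\{0\}$. For one equation with one unknown, these are the only building blocks, and the datum may be a measure:

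\begin{theorem}\label{thScalar}
Let $P\ne0$ be a homogeneous scalar polynomial of degree $m\ge1$. Then $P(\partial)$ is flat if and only if $P$ is a product of polynomials each of which is elliptic along some subspace.

Assume that this is the case, and let $u\in L^1\loc(\Omega)$ be such that $\mu=P(\partial)u$ is a locally finite measure. If $T$ is an approximate Taylor polynomial of $u$ at $x_0$ and $|\mu-\ell\dif x|(B_r(x_0))=o(r^n)$ as $r\to0$, then $P(\partial)T=\ell$. In particular, for every $\phi\in C^m(\Omega)$,
\[
\mu\la=P(\partial)\phi\dif x\quad\text{on }\{u=\phi\}.
\]
\end{theorem}

\begin{example}
The operators $\partial_1\cdots\partial_n$, $\Delta_y\Delta_z$ and $\partial_{\bar z_1}\partial_{\bar z_2}$ are flat. The wave operator is flat only in one space dimension. Any system made of equations $P_i(\partial)(c_i\cdot u)=f_i$, with constant vectors $c_i$ and flat scalar operators $P_i(\partial)$, is flat, because \eqref{eqFlat} holds row by row. This includes the system $(\partial_iu_j)_{i\ne j}$ associated with separate convexity. An operator of constant rank is flat only if it is elliptic in the unknowns that it actually involves; see Section~\ref{secApplications}.
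\end{example}

For systems, the restriction to $p>1$ cannot be removed:

\begin{theorem}\label{thEndpoint}
There is a flat system of three second-order equations with three unknowns in $\R^5$ for which property {\rm(b)} fails with $p=1$.
\end{theorem}

We do not determine which flat systems allow $p=1$. Nor do we claim that flatness is necessary for the almost-everywhere statement of Corollary~\ref{corLevel} alone.

The main implication in Theorem~\ref{thMain} is (a)$\Rightarrow$(b). An approximate Taylor polynomial says nothing about the size of $u$ on the exceptional set, so the rescalings of $u$ at $x_0$ converge in measure with no bound in $L^1$. We first show that these rescalings are close in $L^1$ to sums of solutions that are polynomial along finitely many subspaces. We then prove that such a sum, if it is bounded outside a small set, can be modified on a small set into a bounded sum of the same kind. A related stability theorem for partial difference equations on compact groups is due to Austin~\cite{Austin}, and closedness in $L^p$ of sums of ridge functions was studied by Boman~\cite{Boman}. Our argument does not use these results.

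In Section~\ref{secAlgebra} we describe the algebraic structure of flat systems. Necessity of flatness is proved in Section~\ref{secWaves}. In Section~\ref{secDecomposition} we decompose the solutions of a flat system and obtain (c) and (d). Section~\ref{secDistance} contains the $L^p$ estimate and Section~\ref{secTruncation} the truncation principle. We complete the proofs of Theorems~\ref{thMain} and~\ref{thScalar} in Section~\ref{secProofs}, and prove Theorem~\ref{thEndpoint} in Section~\ref{secEndpoint}. Section~\ref{secApplications} deals with operators of constant rank and with minimization problems of linear growth.

\section{Structure of flat systems}\label{secAlgebra}

Let $R=\CC[\zeta_1,\dots,\zeta_n]$. We regard the elements of $R^N$ as rows, and say that $u$ \emph{solves} a submodule of $R^N$ if $b(\partial)u=0$ for every row $b$ in it. We denote by $M$ the graded module generated by the rows of $A$. For $\xi\in\R^n$, let
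\[
M_{(\xi)}=\{b\in R^N: qb\in M\text{ for some }q\in R\text{ with }q(\xi)\ne0\}.
\]
By the Leibniz rule, $\cA$ is flat if and only if $\partial_\xi M\subset M_{(\xi)}$ for every $\xi\in\R^n$. In this case the identity $q^2\partial_\xi b=q\,\partial_\xi(qb)-(\partial_\xi q)\,qb$ gives
\begin{equation}\label{eqStable}
\partial_\xi M_{(\xi)}\subset M_{(\xi)}.
\end{equation}

A submodule is \emph{tangent to $L$} if it is generated by rows tangent to $L$. This is equivalent to being stable under $\partial_\xi$ for every $\xi\in L^\perp$, and also to being invariant under the translations $\zeta\mapsto\zeta+\xi$ with $\xi\in L^\perp$. Indeed, when a row is expanded in powers of $\xi\cdot\zeta$, each coefficient is an $R$-linear combination of its derivatives in the direction $\xi$.

A graded submodule is \emph{elliptic along $L$} if it is tangent to $L$ and contains $PR^N$ for some polynomial $P$ that is elliptic along $L$. We allow $L=\{0\}$, and then take $P=0$. The commutative algebra used below can be found in~\cite{Eisenbud}.

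\begin{proposition}\label{propStructure}
The operator $\cA$ is flat if and only if
\begin{equation}\label{eqIntersection}
M=M_1\cap\dots\cap M_J,
\end{equation}
where each $M_j$ is elliptic along some subspace $L_j$.
\end{proposition}

Given a representation \eqref{eqIntersection}, we fix polynomials $P_j$, elliptic along $L_j$, with $P_jR^N\subset M_j$. For $S\subset\{1,\dots,J\}$ we put
\[
M_S=\bigcap_{j\in S}M_j\quad\text{and}\quad L_S=\sum_{j\in S}L_j,
\]
with $M_\emptyset=R^N$ and $L_\emptyset=\{0\}$. The module $M_S$ is graded and tangent to $L_S$, and
\begin{equation}\label{eqMultiplier}
M\subset M_S,\qquad \Bigl(\prod_{j\notin S}P_j\Bigr)M_S\subset M.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propStructure}]
Assume \eqref{eqIntersection} and let $S=\{j:\xi\in L_j^\perp\}$. Then $\partial_\xi M\subset M_S$, and $P_j(\xi)\ne0$ for $j\notin S$. Flatness follows from \eqref{eqMultiplier}.

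Conversely, let $\cA$ be flat. Take a minimal graded primary decomposition $M=Q_1\cap\dots\cap Q_J$, with associated homogeneous primes $\mathfrak p_j$, and let $W_j$ be the set of real zeros of $\mathfrak p_j$. Then
\[
M_{(\xi)}=\bigcap_{j:\,\xi\in W_j}Q_j,
\]
and the associated primes of $R^N/M_{(\xi)}$ are the $\mathfrak p_j$ with $\xi\in W_j$. By \eqref{eqStable}, the translations by $t\xi$, $t\in\R$, preserve $M_{(\xi)}$ and therefore permute these primes. A homomorphism from $\R$ into a finite group is trivial, so each of these primes is invariant. Hence $W_j+\R\xi\subset W_j$ for every $\xi\in W_j$. It follows that $W_j$ is a linear subspace and that $\mathfrak p_j$ is tangent to $L_j=W_j^\perp$.

Let $Q_j'$ be the intersection of the $Q_i$ such that $W_i\supset W_j$. It equals $M_{(\xi)}$ for all $\xi\in W_j$ outside finitely many proper subspaces of $W_j$. These vectors span $W_j$, so $Q_j'$ is tangent to $L_j$. Choose $k$ with $\mathfrak p_j^kR^N\subset Q_j$ and define
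\[
M_j=Q_j'+\mathfrak p_j^kR^N.
\]
This module is graded and tangent to $L_j$. Since $M\subset M_j\subset Q_j$, we have \eqref{eqIntersection}.

Finally, let $g_l$ be homogeneous generators of $\mathfrak p_j$ that are tangent to $L_j$, and let $\bar g_l$ be obtained by conjugating their coefficients. For suitable positive integers $k_l$, the polynomial $P_j=\bigl(\sum_l(g_l\bar g_l)^{k_l}\bigr)^k$ is homogeneous. It belongs to $\mathfrak p_j^k$ and its set of real zeros is $W_j$. Thus $M_j$ is elliptic along $L_j$.
\end{proof}

\section{Necessity of flatness via progressing waves}\label{secWaves}

\begin{proposition}\label{propNecessity}
If $\cA$ is not flat, then each of the properties {\rm(b)}, {\rm(c)} and {\rm(d)} fails in $\R^n$.
\end{proposition}

The counterexamples are progressing waves, a classical device for hyperbolic equations. By homogeneity, the expansion can be taken finite and exact.

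\begin{lemma}\label{lemWave}
Assume that \eqref{eqFlat} cannot be satisfied at $\xi$, and write $t=\xi\cdot x$. Then there exist $\CC^N$-valued polynomials $a_0,\dots,a_K$ such that $\cA a_K\not\equiv0$ and
\begin{equation}\label{eqWave}
U_g=\sum_{j=0}^Ka_j(x)\,g^{(j)}(t)
\end{equation}
satisfies $\cA U_g=0$ for every distribution $g$ on $\R$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials $a$ such that $\cA(e^ta)=0$. Write $a\in V$ as $a_0+\dots+a_K$, where $a_j$ is homogeneous of degree $j$ and $a_K$ is the leading part. By dilation,
\[
e^{\lambda t}a(\lambda x)=\sum_j\lambda^ja_j(x)e^{\lambda t}
\]
is a solution for every $\lambda>0$. Now $\cA U_g=\sum_lc_l(x)g^{(l)}(t)$ with polynomials $c_l$ that do not depend on $g$. Taking $g=e^{\lambda t}$, we see that all the $c_l$ vanish. It thus suffices to find $a\in V$ whose leading part is not a solution.

Suppose that all leading parts are solutions. Differentiation in $\lambda$ shows that $V$ is stable under $a\mapsto ta+x\cdot\nabla a$. Hence $t^ka_K$ is a leading part, and so a solution, for every $k\ge0$. Summing the power series, we find that $e^ta_K$ and $te^ta_K$ are solutions. In particular $a-a_K\in V$, and by induction on the degree $te^ta$ is a solution for every $a\in V$. Since
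\[
\cA(tw)=t\cA w+(\partial_\xi A)(\partial)w,
\]
every row $b$ of $\partial_\xi A$ satisfies $b(\partial)(e^ta)=0$ for all $a\in V$.

Let $\mathfrak m\subset R$ be the maximal ideal of $\xi$. The pairing $(b,a)\mapsto b(\partial)(e^ta)(0)$ identifies the polynomials $a$ of degree less than $k$ with the dual of $R^N/\mathfrak m^kR^N$. Because $M$ is a module, its annihilator consists of the elements of $V$ of degree less than $k$. Therefore each row $b$ of $\partial_\xi A$ belongs to $M+\mathfrak m^kR^N$ for every $k$. By Krull's intersection theorem, $qb\in M$ for some $q\in1+\mathfrak m$. Multiplying these polynomials $q$ over the rows, we get \eqref{eqFlat}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propNecessity}]
We make three choices of $\gamma=g^{(K)}$ in \eqref{eqWave}.

For $\gamma=\delta_c$, the singular part of $U_g$ is $a_K\delta_c(t)$. If it were a solution for every $c\in\R$, integration in $c$ would give $\cA a_K=0$. Hence (c) fails.

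Next let $D_k=[0,k^{-3}]+k^{-1}\Z$ and $\gamma_k=1-k^2\chi_{D_k}$. These functions are $1/k$-periodic with mean zero, are bounded in $L^1\loc(\R)$, and converge to $1$ almost everywhere. Their iterated primitives from $0$ converge to zero locally uniformly. The corresponding solutions are bounded in $L^1\loc(\R^n)$ and converge almost everywhere to $a_K$. Hence (d) fails.

Finally, take $x_0$ with $\cA a_K(x_0)\ne0$ and let $t_0=\xi\cdot x_0$. Partition $\R\setminus\{t_0\}$ into intervals $I$ with
\[
0<|I|\le d_I^{\,m+1},\qquad d_I=\min\{1,\dist(t_0,I)\}.
\]
Choose a subinterval $I'\subset I$ of length $d_I|I|$ and put $\gamma=1-d_I^{-1}\chi_{I'}$ on $I$. Then $\int_I\gamma=0$ and $\int_I|\gamma|\le2|I|$. Thus $\gamma$ is locally integrable and its iterated primitives from $t_0$ are $O(|t-t_0|^{m+1})$ as $t\to t_0$. The union of the intervals $I'$ has density zero at $t_0$. Consequently,
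\[
U_g=a_K+O(|x-x_0|^{m+1})
\]
on a set of density one at $x_0$. The Taylor polynomial $T$ of $a_K$ of order $m$ at $x_0$ is an approximate Taylor polynomial of $U_g$. Since $\cA U_g=0$ and $\cA T=\cA a_K(x_0)\ne0$, property (b) fails.
\end{proof}

\section{Decomposition of solutions}\label{secDecomposition}

In this section $\cA$ is flat, and we use the notation introduced after Proposition~\ref{propStructure}. We write $B_r=B_r(0)$.

\begin{lemma}\label{lemPartition}
There exist finite measures $\Theta_S$, for $S\subset\{1,\dots,J\}$, with compact support in $B_{1/2}$ and the following properties. Their sum is $\delta_0$. All derivatives of $\Theta_S$ along $L_S$, of any order, are finite measures. If a distribution $v$ solves $M$ in $B_1$, then $\Theta_S*v$ solves $M_S$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
If $L_j\ne\{0\}$, the operator $P_j(\partial)$ has a fundamental solution on $L_j$ that is smooth away from the origin. Cutting it off, we obtain a distribution $K_j$ and a measure $\rho_j$ with smooth density on $L_j$, both supported in $L_j\cap B_{1/(2J)}$, such that
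\[
P_j(\partial)K_j=\delta_0-\rho_j.
\]
If $L_j=\{0\}$, take $K_j=0$ and $\rho_j=\delta_0$. Let $\Theta_S$ be the convolution of the measures $\rho_j$ with $j\in S$ and of the measures $\delta_0-\rho_j$ with $j\notin S$. The first property is clear. For the second, a derivative along $L_S$ is a sum of derivatives along the $L_j$ with $j\in S$, and each of these can be placed on $\rho_j$. The third property follows from \eqref{eqMultiplier}.
\end{proof}

Let $v\in L^1(B_1)$ be a solution and $v_S=\Theta_S*v$. Write $x=t+y$ with $t\in L_S^\perp$ and $y\in L_S$. By Fubini's theorem and the Sobolev imbedding on $L_S$, for almost every $t\in L_S^\perp\cap B_{1/4}$ the function $v_S(t+\cdot)$ is smooth in $L_S\cap B_{1/4}$. It is annihilated there by the generators of $M_S$ that are tangent to $L_S$. Moreover, for every integer $d\ge0$,
\begin{equation}\label{eqLeaves}
\int_{L_S^\perp\cap B_{1/4}}\|v_S(t+\cdot)\|_{C^d(L_S\cap B_{1/4})}\dif t\le C_d\|v\|_{L^1(B_1)}.
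\end{equation}
Note that $v_S$ remains a solution when multiplied by a bounded measurable function of $t$.

\begin{proposition}\label{propCD}
A flat operator satisfies {\rm(c)} and {\rm(d)}.
\end{proposition}

\begin{proof}
Both properties are local. After a translation and a dilation, we may assume that $B_1\Subset\Omega$ and prove the conclusions in $B_{1/4}$.

For (c), suppose first that $\nu$, $\partial_h\nu$ and $\partial_h^2\nu$ are measures, where $h\in\R^n$. The difference quotients of $\nu$ in the direction $h$ then converge to $\partial_h\nu$ locally in total variation. The map $\nu\mapsto\nu\la$ commutes with translations and does not increase the total variation. Hence $\partial_h(\nu\la)=(\partial_h\nu)\la$. Applying this repeatedly to $\nu=\Theta_S*\mu$, we get
\[
b(\partial)(\nu\la)=(b(\partial)\nu)\la=0
\]
for every $b\in M_S$ that is tangent to $L_S$. Thus $\nu\la$ solves $M_S\supset M$. Summing over $S$, we obtain $\cA\mu\la=0$.

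For (d), let $g_{k,S}(t)$ be the supremum of $|\Theta_S*u_k|$ on $t+(L_S\cap B_{1/4})$. By \eqref{eqLeaves}, these functions are bounded in $L^1(L_S^\perp\cap B_{1/4})$. The subsequence splitting lemma \cite[Section~5.2]{AK} provides, along a subsequence, sets $D_{k,S}$ of measure tending to zero such that the restrictions of $g_{k,S}$ to their complements are equi-integrable. The functions
\[
\tilde u_k=\sum_S\chi_{\{t\notin D_{k,S}\}}\,(\Theta_S*u_k)
\]
are solutions, are equi-integrable in $B_{1/4}$, and converge to $u$ in measure. By Vitali's theorem they converge in $L^1(B_{1/4})$, and so $\cA u=0$.
\end{proof}

\section{Distance to the space of solutions}\label{secDistance}

This is the only part of the argument where $p>1$ is needed.

\begin{proposition}\label{propDistance}
Let $\cA$ be flat and $1<p<\infty$. There exist $0<c<1$ and $C>0$ such that, for every $u\in L^1(B_1)$ with $\cA u\in L^p(B_1)$,
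\begin{equation}\label{eqDistance}
\inf\bigl\{\|u-v\|_{L^1(B_c)}: v\in L^1(B_c),\ \cA v=0\bigr\}\le C\|\cA u\|_{L^p(B_1)}.
\end{equation}
\end{proposition}

The proof is by induction on the dimension, and for this purpose we allow rows of different degrees. We use the Ehrenpreis--Malgrange theorem \cite[Section~7.6]{Hormander} in the following form. Let $a_1,\dots,a_k\in R^N$, and let $f_1,\dots,f_k$ be smooth functions on a convex open set such that $\sum c_i(\partial)f_i=0$ whenever $c_i\in R$ and $\sum c_ia_i=0$. Then the system $a_i(\partial)u=f_i$ has a smooth solution on that set.

\begin{lemma}\label{lemDistance}
Let $M$ be any module of the form \eqref{eqIntersection}, generated by finitely many homogeneous rows $a_i$ of degrees $m_i\le m$, and let $1<p<\infty$. There exist $0<c<1$ and $C>0$ such that, for every $u\in C^\infty(B_1)$,
\[
\inf\bigl\{\|u-v\|_{L^p(B_c)}: v\in L^p(B_c)\text{ solves }M\bigr\}\le C[u],
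\]
where $[u]=\sum_i\|a_i(\partial)u\|_{W^{m-m_i,p}(B_1)}$.
\end{lemma}

\begin{proof}
For $n=0$ this is linear algebra. Let $n\ge1$ and assume the lemma in dimension $n-1$.

\emph{Step 1: an estimate with loss of derivatives.} By the Ehrenpreis--Malgrange theorem, the map $w\mapsto(a_i(\partial)w)_i$ has closed range on $C^\infty(B_{3/4})$. The open mapping theorem gives an integer $s$ with the following property: for each $w\in C^\infty(B_{3/4})$ there is a solution $v\in C^\infty(B_{3/4})$ such that
\[
\sup_{B_{1/2}}|w-v|\le C\sum_i\|a_i(\partial)w\|_{C^s(B_{3/4})}.
\]
For $k$ large, write $\delta_0=\Delta^k\Gamma+\rho$ with $\Gamma\in C_c^s(B_{1/8})$ and $\rho\in C_c^\infty(B_{1/8})$. Applying the estimate to $\Gamma*u$ and to $\rho*u$, we get solutions $v_1$ and $v_2$, with right-hand sides at most $C[u]$. After replacing $u$ by $u-\Delta^kv_1-v_2$ in $B_{3/4}$, we may thus assume that
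\begin{equation}\label{eqNegative}
\Bigl|\int u\varphi\Bigr|\le C[u]\,\|\varphi\|_{C^{2k}}\quad\text{for every }\varphi\in C_c^\infty(B_{1/2}).
\end{equation}

\emph{Step 2: the system near a given frequency.} Fix a unit vector $\xi$ and let
\[
S=\{j:\xi\in L_j^\perp\},\qquad q=\prod_{j\notin S}P_j.
\]
Expand each $a_i$ in powers of $\tau=\xi\cdot\zeta$, with coefficients tangent to $\xi^\perp$. Let $\cB_\xi$ be the finite set of these coefficients. They are homogeneous rows of degree at most $m$, and they belong to $M_S$.

The module $M'$ generated by $\cB_\xi$ equals $M_S$. Indeed, $qM_S\subset M\subset M'$. The elements of $R^N/M'$ are polynomials in $\tau$ with coefficients in a fixed module, and the leading coefficient of $q$ in $\tau$ is the constant $q(\xi)\ne0$. So multiplication by $q$ is injective on $R^N/M'$, and $M_S\subset M'$.

Since $L_j\subset\xi^\perp$ for $j\in S$, the induction hypothesis applies on the hyperplane $\xi^\perp$ to the rows in $\cB_\xi$. Also, for $b\in\cB_\xi$ we have
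\begin{equation}\label{eqDivision}
qb=\sum_ic_ia_i,
\end{equation}
where each $c_i$ is zero or homogeneous of degree $\deg q+\deg b-m_i$.

\emph{Step 3: localization in frequency.} By compactness of the sphere, there is a finite smooth partition of unity $1=\psi_0+\sum_{l\ge1}\psi_l$ on $\R^n$ as follows. The function $\psi_0$ has compact support. For $l\ge1$, the function $\psi_l$ vanishes near the origin and is homogeneous of degree zero outside $B_1$. It is supported in a closed cone where the polynomial $q$ associated with some unit vector $\xi_l$ has no zero other than the origin.

Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$, and let $u_l=\psi_l(D)(\chi u)$. By \eqref{eqNegative}, $\|u_0\|_{L^p(B_{1/8})}\le C[u]$. For $l\ge1$ and $b\in\cB_{\xi_l}$, identity \eqref{eqDivision} gives
\[
b(\partial)u_l=\sum_i\sigma_i(D)\,a_i(\partial)(\chi u),
\]
where $\sigma_i$ is a constant multiple of $\psi_lc_i/q$. This is a smooth symbol, homogeneous of degree $\deg b-m_i$ outside $B_1$. By Mikhlin's theorem, $\sigma_i(D)$ is bounded from $W^{m-m_i,p}(\R^n)$ to $W^{m-\deg b,p}(\R^n)$. Its kernel is smooth away from the origin.

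Take $\chi'\in C_c^\infty(B_{1/4})$ with $\chi'=1$ on $B_{1/6}$, and write
\[
a_i(\partial)(\chi u)=\chi'a_i(\partial)u+(1-\chi')a_i(\partial)(\chi u).
\]
We use Mikhlin's theorem for the first term, and the smoothness of the kernel together with \eqref{eqNegative} for the second. This yields
\begin{equation}\label{eqTangential}
\|b(\partial)u_l\|_{W^{m-\deg b,p}(B_{1/8})}\le C[u].
\end{equation}

\emph{Step 4: slicing.} Let $l\ge1$ and $B'_r=B_r\cap\xi_l^\perp$. By the induction hypothesis, there is $0<c'<1/16$ such that, for $|t|\le1/16$, the distance in $L^p(B'_{c'})$ from $u_l(t\xi_l+\cdot)$ to the solutions of $\cB_{\xi_l}$ is at most
\[
g(t)=C\sum_{b\in\cB_{\xi_l}}\|b(\partial)u_l(t\xi_l+\cdot)\|_{W^{m-\deg b,p}(B'_{1/16})}.
\]
Both $g$ and the slice of $u_l$ depend continuously on $t$. Given $\epsilon>0$, we can therefore choose solutions at distance at most $g(t)+\epsilon$ that are piecewise constant in $t$. Together they form a solution of $M_S$, hence of $M$, in $B_{c'}$. By Fubini's theorem and \eqref{eqTangential}, the distance in $L^p(B_{c'})$ from $u_l$ to the solutions of $M$ is at most $C[u]$. Since $u=\sum_{l\ge0}u_l$ in $B_{1/4}$, the lemma follows.
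\end{proof}

\begin{proof}[Proof of Proposition~\ref{propDistance}]
Apply Lemma~\ref{lemDistance}, rescaled to $B_{1/2}$, to the mollifications of $u$, and use H\"older's inequality. The left-hand side of \eqref{eqDistance} is continuous with respect to $u\in L^1(B_c)$, so we may pass to the limit.
\end{proof}

\section{A truncation principle}\label{secTruncation}

This section is independent of the previous ones. Fix an integer $d\ge1$ and subspaces $L_1,\dots,L_J$ of $\R^n$. For each $j$, let $\cP_j$ be a vector space of $\CC^N$-valued polynomials on $L_j$ of degree less than $d$, invariant under translations and dilations. Let $X_j$ be the space of locally bounded Borel functions $v:\R^n\to\CC^N$ such that
\[
v(x+\cdot)|_{L_j}\in\cP_j\quad\text{for every }x\in\R^n,
\]
and put
\begin{equation}\label{eqSigma}
\Sigma=X_1+\dots+X_J.
\end{equation}
Each $X_j$ is invariant under translations, dilations and convolution with compactly supported finite measures. It is also invariant under multiplication by bounded Borel functions that are constant along $L_j$.

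\begin{proposition}\label{propTruncation}
There exists $\kappa\ge1$ with the following property. If $v_k\in\Sigma$ converge in measure on $B_1$ to a bounded function $h$, then there exist $w_k\in\Sigma$ that are uniformly bounded on $B_{1/\kappa}$ and converge to $h$ in measure on $B_{1/\kappa}$.
\end{proposition}

No bound is assumed on the functions $v_k$. We keep their values on a large set, which must also be large in each of the relevant planes that it meets. Let $\cL$ be the finite family of all sums of subspaces $L_j$, including $\{0\}$. A Borel subset $E$ of a ball $B$ is \emph{$\epsilon$-thick in $B$} if
\[
\cH^{\dim L}\bigl((x+L)\cap(B\setminus E)\bigr)\le\epsilon\quad\text{for every }x\in E\text{ and }L\in\cL.
\]

\begin{lemma}\label{lemThick}
For every $\epsilon>0$ there exists $\delta>0$ such that each Borel set $G\subset B_1$ with $|G|\le\delta$ is disjoint from a set $E$ that is $\epsilon$-thick in $B_1$ and satisfies $|B_1\setminus E|\le\epsilon$.
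\end{lemma}

\begin{proof}
Given $0<\theta<1$, define
\[
G_L=\bigl\{x\in\R^n:\cH^{\dim L}(G\cap(x+L))\ge\theta^{\dim L}\bigr\},\qquad E=B_1\setminus\bigcup_{L\in\cL}G_L.
\]
Each $G_L$ is a Borel set invariant under translations by $L$, and $G_{\{0\}}=G$.

Let $x\in E$ and $L,L'\in\cL$. If $L\subset L'$, then $x+L$ does not meet $G_{L'}$. Otherwise, the orthogonal complement $Y$ of $L'$ in $L+L'$ has positive dimension. Since $x\notin G_{L+L'}$, Fubini's theorem on $x+L+L'$ gives
\[
\cH^{\dim Y}\bigl(\{y\in Y:x+y\in G_{L'}\}\bigr)\le\theta^{\dim(L+L')-\dim L'}\le\theta.
\]
The orthogonal projection $\pi:L\to Y$ is onto. For $l\in L$, we have $x+l\in G_{L'}$ if and only if $x+\pi l\in G_{L'}$. Hence
\[
\cH^{\dim L}\bigl((x+L)\cap B_1\cap G_{L'}\bigr)\le C\theta,
\]
where $C$ only depends on $\cL$. We fix $\theta$ so small that $E$ is $\epsilon$-thick. By Fubini's theorem again, $|B_1\cap G_L|\le C\theta^{-n}|G|$, and it remains to take $\delta$ small.
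\end{proof}

\begin{lemma}\label{lemCore}
There exists $\kappa\ge1$ such that, for every $r>0$, one can find $\epsilon,C>0$ with the following property. If $E$ is $\epsilon$-thick in a ball $B\supset B_{\kappa r}(a)$, then for every $v\in\Sigma$,
\[
\inf\Bigl\{\sup_{B_r(a)}|v-z|: z\in\Sigma,\ z=0\text{ on }E\Bigr\}\le C\sup_{E\cap B_{\kappa r}(a)}|v|.
\]
\end{lemma}

The supremum over the empty set is understood to be zero. The proof combines two estimates. The first one extends a bound from a ball to a larger ball, one cap at a time, in the manner of Grauert's bump method in complex analysis. The second one gains a factor $\epsilon$ when passing from the larger ball to the smaller one.

\begin{proof}[Proof of Lemma~\ref{lemCore}]
By translation and dilation, it suffices to treat $a=0$ and one value of $r$. Let $H=L_1+\dots+L_J$. If $H=\{0\}$, which includes the case $J=0$, take $z=v\chi_{\R^n\setminus E}$. We thus assume that $H\ne\{0\}$ and, by induction on $J$, that the lemma holds with a common constant $\kappa'$ for all proper subfamilies of $X_1,\dots,X_J$. A thick set for the whole family is thick for each subfamily. The induction hypothesis will be used with finitely many radii, and we take $\epsilon$ small enough for all of them. The constants $C$ below do not depend on $\epsilon$, $E$, $B$ or $v$.

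Write $x=x'+x''$ with $x'\in H$ and $x''\in H^\perp$, and let $\tau_hv=v(\cdot+h)$. We begin with some geometric choices. Given a unit vector $\xi\in H$, the set $I_\xi=\{j:L_j\not\subset\xi^\perp\}$ is not empty. For $j\in I_\xi$, choose $h_j\in L_j$ with $h_j\cdot\xi<0$. For $s>0$, let
\[
\cD_{\xi,s}=\prod_{j\in I_\xi}(1-\tau_{sh_j})^d=1+\sum_{h\in F_\xi}c_h\tau_{sh}.
\]
Here $F_\xi\subset H$ is finite and $h\cdot\xi<0$ for every $h\in F_\xi$. This operator annihilates $X_j$ for $j\in I_\xi$, so it maps $\Sigma$ into
\[
\Sigma_\xi=\sum_{j\notin I_\xi}X_j.
\]
After multiplying all the $h_j$ by a small positive number, we have $|\xi+h|<1$ for every $h\in F_\xi$. We then choose $\delta_\xi,\gamma_\xi\in(0,1)$ such that
\begin{gather}
|\xi+h|+\kappa'\delta_\xi<1\quad\text{for every }h\in F_\xi,\label{eqInward}\\
\{x'\in H:|x'|\le1+\gamma_\xi,\ x'\cdot\xi>1-\gamma_\xi\}\subset B_{\delta_\xi/2}(\xi).\label{eqCap}
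\end{gather}
Finitely many half-spaces $\{x\cdot\xi_i>1-\gamma_{\xi_i}\}$, $i=1,\dots,l$, cover the unit sphere of $H$. They therefore cover the set $\{|x'|\ge1\}$. Put
\[
\gamma=\min_i\gamma_{\xi_i},\qquad\eta=\tfrac12\min_i\delta_{\xi_i},\qquad\Lambda=2\kappa'+1.
\]

We prove the lemma with $r=\eta$ and $\kappa=2\Lambda/\eta$. Multiplication by $\chi_{\{|x''|\le\eta\}}$ preserves $\Sigma$ and does not change $v$ in $B_\eta$. We may thus assume that $v=0$ when $|x''|>\eta$. Let $\cW$ be the set of functions $w\in\Sigma$ that agree with $v$ on $E$ and vanish when $|x''|>\eta$. Define
\[
\lambda(s)=\inf_{w\in\cW}\ \sup_{|x'|\le s}|w|,\qquad\beta=\sup_{E\cap B_{2\Lambda}}|v|.
\]
These quantities are finite, since $v\in\cW$ is locally bounded.

\begin{claim}\label{claimExpand}
$\lambda(\Lambda)\le C(\lambda(1)+\beta)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claimExpand}]
It suffices to show that $\lambda((1+\gamma)s)\le C(\lambda(s)+\beta)$ for each of the finitely many numbers $s=(1+\gamma)^k$ in $[1,\Lambda]$. Consider the caps
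\[
\Gamma_i=\bigl\{|x'|\le(1+\gamma)s,\ |x''|\le\eta,\ x\cdot\xi_i>(1-\gamma_{\xi_i})s\bigr\}.
\]
Assume that $w\in\cW$ and $b>0$ satisfy
\[
|w|\le b\quad\text{on }\{|x'|\le s\}\cup\Gamma_1\cup\dots\cup\Gamma_{i-1}.
\]
We modify $w$ so as to include $\Gamma_i$. Write $\xi=\xi_i$ and $\varrho=s\delta_\xi$. By \eqref{eqCap} and the choice of $\eta$, we have $\Gamma_i\subset B_\varrho(s\xi)$. By \eqref{eqInward}, the ball $B_{\kappa'\varrho}(s\xi)$ is contained in $B_{2\Lambda}$, and its points satisfy $|x'+sh|<s$ for every $h\in F_\xi$. Hence
\begin{equation}\label{eqDifference}
|\cD_{\xi,s}w-w|\le Cb\quad\text{in }B_{\kappa'\varrho}(s\xi).
\end{equation}
Since $w=v$ on $E$, it follows that $|\cD_{\xi,s}w|\le Cb+\beta$ on $E\cap B_{\kappa'\varrho}(s\xi)$. The induction hypothesis, applied to $\cD_{\xi,s}w\in\Sigma_\xi$, gives $z\in\Sigma_\xi$ such that $z=0$ on $E$ and
\[
|\cD_{\xi,s}w-z|\le C(b+\beta)\quad\text{in }B_\varrho(s\xi).
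\]
The characteristic function $\chi$ of $\{|x''|\le\eta,\ x\cdot\xi>(1-\gamma_\xi)s\}$ is constant along $L_j$ for every $j\notin I_\xi$. Thus $w-\chi z\in\cW$. By \eqref{eqDifference}, this function is bounded by $C(b+\beta)$ on $\Gamma_i$. It coincides with $w$ on the rest of $\{|x'|\le(1+\gamma)s\}$.

Start with any $b>\lambda(s)$ and perform this modification for $i=1,\dots,l$. We obtain an element of $\cW$ that is bounded by $C(b+\beta)$ on $\{|x'|\le(1+\gamma)s\}$.
\end{proof}

\begin{claim}\label{claimContract}
$\lambda(1)\le C(\epsilon\lambda(\Lambda)+\beta)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claimContract}]
For each $j$, let $\rho_j$ be a signed measure supported in $L_j\cap B_{1/J}$, with bounded density on $L_j$, total mass one, and vanishing moments of orders $1,\dots,d-1$. Convolution with $\rho_j$ is the identity on $X_j$. For $S\subset\{1,\dots,J\}$, let $\rho_S$ be the convolution of the $\rho_j$ with $j\in S$. This measure is supported in $B_1$. It has a bounded density on $L_S=\sum_{j\in S}L_j$, being the image of a bounded compactly supported density under a linear map onto $L_S$.

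Let $b>\lambda(\Lambda)$ and take $w\in\cW$ with $|w|\le b$ in $B_\Lambda$. Splitting the integral between $E$ and its complement, we get for every $x\in B_{2\kappa'}$,
\begin{equation}\label{eqAverage}
|\rho_S*w(x)|\le C\beta+Cb\,\cH^{\dim L_S}\bigl((x+L_S)\cap(B\setminus E)\bigr).
\end{equation}
We decompose $w=w_0+w_1+\dots+w_J$, where
\[
w_0=\rho_1*\dots*\rho_J*w,\qquad w_j=\rho_1*\dots*\rho_{j-1}*(\delta_0-\rho_j)*w.
\]
For $j\ge1$, we have $w_j\in\sum_{i\ne j}X_i$. By \eqref{eqAverage} and thickness, $|w_j|\le C(\beta+\epsilon b)$ on $E\cap B_{2\kappa'}$. The induction hypothesis gives $z_j\in\Sigma$, vanishing on $E$, such that
\begin{equation}\label{eqPieces}
|w_j-z_j|\le C(\beta+\epsilon b)\quad\text{in }B_2.
\end{equation}
For $j=0$, consider the Borel set
\[
G=\bigl\{x:\cH^{\dim H}\bigl((x+H)\cap(B\setminus E)\bigr)>\epsilon\bigr\}.
\]
It is invariant under translations by $H$ and is disjoint from $E$. Hence $z_0=\chi_Gw_0$ belongs to $\Sigma$ and vanishes on $E$. By \eqref{eqAverage}, estimate \eqref{eqPieces} also holds for $j=0$.

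The function $\chi_{\{|x''|\le\eta\}}(w-z_0-\dots-z_J)$ belongs to $\cW$. Since $\{|x'|\le1,\ |x''|\le\eta\}\subset B_2$, it is bounded by $C(\beta+\epsilon b)$ on $\{|x'|\le1\}$.
\end{proof}

The two claims give $\lambda(1)\le C\epsilon\lambda(1)+C\beta$. For $\epsilon$ small we conclude that $\lambda(1)\le2C\beta$. Since $B_\eta\subset\{|x'|\le1\}$, this proves the lemma, with $z=v-w$ and $w\in\cW$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propTruncation}]
Let $b=1+\sup_{B_1}|h|$. The measure of $B_1\cap\{|v_k|>b\}$ tends to zero. By Lemma~\ref{lemThick}, there exist $\epsilon_k\to0$ and $\epsilon_k$-thick sets $E_k$ in $B_1$ such that $|B_1\setminus E_k|\le\epsilon_k$ and $|v_k|\le b$ on $E_k$. For $k$ large, Lemma~\ref{lemCore} with $r=1/\kappa$ gives $w_k\in\Sigma$ such that $w_k=v_k$ on $E_k$ and $|w_k|\le2Cb$ in $B_{1/\kappa}$.
\end{proof}

\section{Proofs of Theorems~\ref{thMain} and~\ref{thScalar}}\label{secProofs}

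Let $\cA$ be flat and $d=m+n+1$. We apply Section~\ref{secTruncation} to the family of subspaces $L_S$ from Section~\ref{secAlgebra}. As $\cP_S$ we take the polynomials on $L_S$ of degree less than $d$ that solve $M_S$. This space is invariant under translations, and under dilations because $M_S$ is graded. Every element $v$ of the resulting space $\Sigma$ satisfies $\cA v=0$.

The next lemma is an excess-decay argument of Campanato's type, in which $\Sigma$ takes the place of the space of polynomials.

\begin{lemma}\label{lemDecay}
Let $u\in L^1(B_1)$ be such that $\cA u\in L^p(B_1)$ and
\[
\omega(r):=\Bigl(\fint_{B_r}|\cA u|^p\Bigr)^{1/p}\longrightarrow0\quad\text{as }r\to0.
\]
Then there exist $r_k\to0$ and $v_k\in\Sigma$ such that $\|r_k^{-m}u(r_k\,\cdot)-v_k\|_{L^1(B_1)}\to0$.
\end{lemma}

\begin{proof}
Let first $v\in L^1(B_1)$ be a solution of $\cA v=0$. In the notation of \eqref{eqLeaves}, replace each function $v_S(t+\cdot)$ by its Taylor polynomial of order $d-1$ at $y=0$. This polynomial belongs to $\cP_S$, since $M_S$ has homogeneous generators tangent to $L_S$. Its coefficients are integrable functions of $t$. Setting it equal to zero where they are large, we approximate it in $L^1$ by elements of $\Sigma$. Thus, by Taylor's formula and \eqref{eqLeaves},
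\begin{equation}\label{eqTaylor}
\dist_{L^1(B_\theta)}(v,\Sigma)\le C\theta^d\|v\|_{L^1(B_1)}\quad\text{for }0<\theta\le1/4.
\end{equation}

Let $c$ be given by Proposition~\ref{propDistance} and let $0<\theta\le c/4$. For any solution $v\in L^1(B_c)$ and any $\sigma\in\Sigma$, we apply \eqref{eqTaylor} to a dilation of $v-\sigma$ and get
\[
\dist_{L^1(B_\theta)}(u,\Sigma)\le C\|u-v\|_{L^1(B_c)}+C\theta^d\|u-\sigma\|_{L^1(B_1)}.
\]
We minimize over $v$ and $\sigma$, use \eqref{eqDistance}, and rescale. Since $\Sigma$ is invariant under dilations, the excess $e(r)=r^{-m-n}\dist_{L^1(B_r)}(u,\Sigma)$ satisfies
\[
e(\theta r)\le C\theta\,e(r)+C\theta^{-m-n}\omega(r)\quad\text{for }0<r\le1.
\]
Fix $\theta$ with $C\theta\le1/2$. Then $e(\theta^k)\to0$, which is the conclusion with $r_k=\theta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
In view of Propositions~\ref{propNecessity} and~\ref{propCD}, it remains to prove that (a) implies (b). We may assume that $x_0=0$ and $B_1\Subset\Omega$. The function $\cA u$ takes its values in the sum of the ranges of the matrices $A_\alpha$, and so the constant vector $\cA T-\ell$ belongs to this space. Hence there is a homogeneous polynomial $h$ of degree $m$ such that
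\[
\cA h=\cA T-\ell.
\]
Let $w=u-T+h$. Then $\cA w=\cA u-\ell$, and by \eqref{eqLebesgue} we can apply Lemma~\ref{lemDecay} to $w$. On the other hand, the definition of $T$ implies that $r^{-m}w(r\,\cdot)\to h$ in measure on $B_1$ as $r\to0$. Thus $h$ is a limit in measure on $B_1$ of elements of $\Sigma$. By Proposition~\ref{propTruncation}, it is also a limit in $L^1(B_{1/\kappa})$ of elements of $\Sigma$. These are solutions, so $\cA h=0$, that is, $\cA T=\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corLevel}]
Almost every point of $\{u=\phi\}$ is a density point of this set and an $L^p$ Lebesgue point of $\cA u$. At such a point, the Taylor polynomial of $\phi$ of order $m$ is an approximate Taylor polynomial of $u$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thScalar}]
Assume that $P=P_1\cdots P_k$, where $P_j$ is elliptic along $L_j$. Given $\xi$, let $q$ be the product of the factors such that $\xi\notin L_j^\perp$. Then $q(\xi)\ne0$ and $q\,\partial_\xi P=(\partial_\xi q)P$. Hence $P(\partial)$ is flat.

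Conversely, let $P(\partial)$ be flat. Let $Q$ be an irreducible factor of $P$, necessarily homogeneous, of multiplicity $k$. If $\xi\ne0$ is a real zero of $Q$, then $Q$ does not divide the polynomial $q$ in \eqref{eqFlat}. Thus $Q^k$ divides $\partial_\xi P$, and so $Q$ divides $\partial_\xi Q$. Comparing degrees, we get $\partial_\xi Q=0$. All real zeros of $Q$ therefore lie in the subspace $W=\{\xi\in\R^n:\partial_\xi Q=0\}$, and $Q$ is elliptic along $W^\perp$.

To treat measure data, we show that \eqref{eqDistance} holds with $C|\mu|(B_1)$ in the right-hand side. Each factor $P_j(\partial)$ has a locally integrable fundamental solution on $L_j$, which we regard as a locally finite measure $F_j$ in $\R^n$. The map
\[
\nu\longmapsto(F_j*\nu)\lfloor_{B_1}
\]
is a bounded right inverse of $P_j(\partial)$ on the space of finite measures in $B_1$. Composing these maps, we obtain a measure $\nu$ such that $P(\partial)\nu=\mu$ in $B_1$ and $|\nu|(B_1)\le C|\mu|(B_1)$. The measure $u\dif x-\nu$ is a solution. By (c), so is its absolutely continuous part $v\dif x=u\dif x-\nu\la$, and
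\[
\|u-v\|_{L^1(B_1)}\le C|\mu|(B_1).
\]
The proofs of Lemma~\ref{lemDecay} and of the implication (a)$\Rightarrow$(b) now apply without change, with $\omega(r)=r^{-n}|P(\partial)u|(B_r)$. For the last assertion, recall that $|\mu-\ell\dif x|(B_r(x_0))=o(r^n)$ at almost every $x_0$, where $\ell$ is the density of $\mu\la$ at $x_0$.
\end{proof}

\section{Proof of Theorem~\ref{thEndpoint}}\label{secEndpoint}

In the variables $(s,y,z)\in\R\times\R^2\times\R^2$, consider
\begin{equation}\label{eqSystem}
\cA u=\bigl(\partial_s^2u_1+\partial_{y_1}\partial_{y_2}u_2,\ \ (\partial_s^2+\Delta_y)u_2+\partial_{z_1}\partial_{z_2}u_3,\ \ \Delta u_3\bigr),
\end{equation}
where $\Delta$ is the Laplacian in $\R^5$. On $\R^4$, let
\[
\cB=(\Delta_y+\Delta_z)\Delta_y\quad\text{and}\quad\cC=\partial_{y_1}\partial_{y_2}\partial_{z_1}\partial_{z_2}.
\]
For every smooth function $\Psi(y,z)$,
\begin{equation}\label{eqPotential}
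u=\bigl(\tfrac12s^2\,\cC\Psi,\ -\partial_{z_1}\partial_{z_2}\Psi,\ \Delta_y\Psi\bigr)\quad\text{satisfies}\quad\cA u=(0,0,\cB\Psi).
\end{equation}
One passes from $\cB\Psi$ to $\cC\Psi$ by composing two singular integrals in different sets of variables. It is well known that such compositions need not satisfy a weak-$L^1$ estimate. We need the following stronger fact on the torus $\TT^4=\R^4/\Z^4$.

\begin{lemma}\label{lemNonClosable}
There exist real functions $\psi_k\in C^\infty(\TT^4)$ such that $\cB\psi_k\to0$ in $L^1(\TT^4)$ and $\cC\psi_k\to1$ in measure.
\end{lemma}

\begin{proof}
We regard $\TT^4$ as a probability space. A real random variable is said to have \emph{cost at most $a$} if it is the limit in law of a sequence $\cC\psi_k$ with $\limsup\|\cB\psi_k\|_{L^1}\le a$. By a diagonal argument, a limit in law of variables of costs at most $a_k$ has cost at most $\limsup a_k$. We have to show that the constant $1$ has cost zero.

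We use the following rule. Let $X$ and $Y$ be independent, with costs at most $a$ and $b$, and let $h:\R\to[0,1]$ be smooth. Then $X+h(X)Y$ has cost at most $a+b$. To see this, given $\psi$ and $\psi'$, consider for a large integer $K$ the function
\[
\psi''(x)=\psi(x)+K^{-4}h(\cC\psi(x))\,\psi'(Kx).
\]
We have
\begin{align*}
\|\cB\psi''\|_{L^1}&\le\|\cB\psi\|_{L^1}+\|\cB\psi'\|_{L^1}+O(1/K),\\
\cC\psi''(x)&=\cC\psi(x)+h(\cC\psi(x))\,(\cC\psi')(Kx)+O(1/K).
\end{align*}
Since the law of $(x,Kx)$ converges to the product measure as $K\to\infty$, the rule follows. By pointwise approximation, it also holds when $h$ is the characteristic function of a closed set.

Let $\Gamma$ solve $\Delta\Gamma=\delta_0-1$ on $\TT^2$, and let $X=\partial_1\partial_2\Gamma$, computed pointwise away from the origin. This function is odd in $y_1$, and
\[
X(y)=-\frac{y_1y_2}{\pi|y|^4}+O(1)\quad\text{as }y\to0.
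\]
Its law is thus symmetric, and $\mathbb P(|X|>t)\sim c/t$ as $t\to\infty$, for some $c>0$.

Let $X'$ be an independent copy of $X$. The product $Y=XX'$ has cost at most $4$. Indeed, if $g$ is a mollification of $\Gamma$ and $\psi=K^{-2}g(y)g(Kz)$, then
\[
\cB\psi=\Delta g(y)\,(\Delta g)(Kz)+O(K^{-2}),\qquad\cC\psi=\partial_1\partial_2g(y)\,(\partial_1\partial_2g)(Kz).
\]
Here $\|\Delta g\|_{L^1}\le2$, and $\partial_1\partial_2g\to X$ almost everywhere as the mollification is removed.

The variable $Y$ is symmetric, and
\[
\mathbb P(|Y|>t)\sim\frac{c^2\log t}{t}\quad\text{as }t\to\infty.
\]
To check this, fix a large number $\Lambda$ and condition on $X'$. The event $|X'|>t/\Lambda$ contributes $O(\Lambda/t)$. Its complement contributes
\[
\frac ct\,\mathbb E\bigl[|X'|\,;\,|X'|\le t/\Lambda\bigr]\sim\frac{c^2\log t}{t},
\]
up to a factor that tends to $1$ as $\Lambda\to\infty$.

Let $Y_1,Y_2,\dots$ be independent copies of $Y$. By the limit theorem for sums of symmetric variables with regularly varying tails \cite[Section~XVII.5]{Feller},
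\[
\frac{Y_1+\dots+Y_k}{k\log k}
\]
converges in law to a nondegenerate symmetric Cauchy variable. These normalized sums have cost at most $4/\log k$. Hence the Cauchy variable has cost zero.

Finally, let $Z_1,Z_2,\dots$ be independent copies of this Cauchy variable. Given $\epsilon>0$, define $S_0=0$ and
\[
S_{k+1}=S_k+\chi_{\{|S_k-1|\ge\epsilon\}}Z_{k+1}.
\]
By the rule above, each $S_k$ has cost zero. The symmetric Cauchy random walk is recurrent by the Chung--Fuchs criterion \cite{Feller}, so it almost surely visits every open interval. Thus $S_k$ converges almost surely to a variable with values in $(1-\epsilon,1+\epsilon)$, which has cost zero. We conclude by letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thEndpoint}]
We first check that \eqref{eqSystem} is flat. Let $e_1,e_2,e_3$ be the canonical rows and let $\xi=(\xi_s,\xi_y,\xi_z)\ne0$. The third equation gives $e_3\in M_{(\xi)}$. If $(\xi_s,\xi_y)=0$, all rows of $\partial_\xi A$ belong to $Re_3$. Otherwise, the second equation gives $e_2\in M_{(\xi)}$. If in addition $\xi_s=0$, all rows of $\partial_\xi A$ belong to $Re_2+Re_3$. If $\xi_s\ne0$, the first equation gives $M_{(\xi)}=R^3$. In each case \eqref{eqFlat} holds.

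Take the sequence $(\psi_k)$ of Lemma~\ref{lemNonClosable}. Repeating terms, and inserting zeros at the beginning, we may assume that $|\cC\psi_k|\le k$. Let
\[
O_k=\{(y,z)\in\R^4:2^{-k-1}<|(y,z)|<2^{-k}\}.
\]
Choose $\chi_k\in C_c^\infty(O_k)$ with $0\le\chi_k\le1$ and $|O_k\cap\{\chi_k\ne1\}|\le|O_k|/k$. If the integers $K_k$ are large enough, the functions $\Psi_k=K_k^{-4}\chi_k\,\psi_k(K_k\,\cdot)$ satisfy
\[
|D^2\Psi_k|\le8^{-k},\qquad|\cC\Psi_k|\le k+1
\]
and
\[
\fint_{O_k}\bigl(|\cB\Psi_k|+\min\{1,|\cC\Psi_k-1|\}\bigr)\longrightarrow0.
\]
Let $u^k$ be given by \eqref{eqPotential} with $\Psi=\Psi_k$. The series $u=\sum_ku^k$ and $\cA u=\sum_k\cA u^k$ converge in $L^1\loc(\R^5)$, and
\[
\lim_{r\to0}\fint_{B_r}|\cA u|=0.
\]
The components $u_2$ and $u_3$ are $O(|(y,z)|^3)$, and $\sum_k\cC\Psi_k$ has approximate limit $1$ at the origin. Hence $T=(s^2/2,0,0)$ is an approximate Taylor polynomial of $u$ at the origin, while $\cA T=(1,0,0)$.
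\end{proof}

\section{Two applications}\label{secApplications}

\subsection{Operators of constant rank}
Within this class, the behavior of the divergence observed in~\cite{GL} is shared by every operator that is not elliptic in the unknowns it involves.

\begin{corollary}
Assume that the rank of $A(\xi)$ is constant for $\xi\in\R^n\setminus\{0\}$. Then properties {\rm(b)}, {\rm(c)} and {\rm(d)} hold if and only if $\ker A(\xi)$ does not depend on $\xi\in\R^n\setminus\{0\}$.
\end{corollary}

\begin{proof}
Let $\cA$ be flat. By \eqref{eqStable}, the rows of the constant matrix $A(\xi)=\partial_\xi^mA/m!$ belong to $M_{(\xi)}$. Hence $\ker A(\eta)\subset\ker A(\xi)$ for $\eta$ close to $\xi$. Equality holds because the rank is constant. The kernel is thus locally constant on the real projective space, and so it is constant.

Conversely, assume that the kernel is constant. After a linear change of the unknown, we may discard the components that do not appear in the system, and then $A(\xi)$ is injective for every real $\xi\ne0$. The polynomial $q=\det(\bar A^{T}A)$ has no real zero other than the origin, and $qR^N\subset M$ by Cramer's rule. Hence $\cA$ is flat.
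\end{proof}

\subsection{Minimization with linear growth}
Minimizing sequences of a functional with linear growth may concentrate, and one usually has to look for a minimizer among measures. Under a flat constraint this is unnecessary, even when the integrand is merely measurable in $x$.

\begin{corollary}
Let $\cA$ be flat and let $f$ be a distribution in $\Omega$. Let $F:\Omega\times\CC^N\to[0,\infty]$ be a Borel function that is convex and lower semicontinuous in its second variable, with $F(x,w)\ge|w|$. If
\[
\inf\Bigl\{\int_\Omega F(x,u)\dif x: u\in L^1(\Omega),\ \cA u=f\Bigr\}
\]
is finite, then it is attained.
\end{corollary}

\begin{proof}
A minimizing sequence is bounded in $L^1(\Omega)$. By Koml\'os's theorem~\cite{Komlos}, the Ces\`aro means $u_k$ of some subsequence converge almost everywhere to a function $u\in L^1(\Omega)$. By convexity, $(u_k)$ is again a minimizing sequence. Property (d), applied to $u_k-u_1$, gives $\cA u=f$. By Fatou's lemma, $u$ is a minimizer.
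\end{proof}

Taking $f=\cA g$ and $F(x,w)=|w|$, we find that every $g\in L^1(\Omega)$ has a best approximation in $L^1(\Omega)$ by solutions of a given flat system, on any open set $\Omega$.

\end{document}
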